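\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{The}{Theorem}
\newtheorem{Lem}[The]{Lemma}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\aaa}{\pmb{\alpha}_{2}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{A direct derivation of the equations of exceptional\\
Enriques surfaces in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Salomonsson's classification of the Enriques
surfaces in characteristic two that have a half-fiber of type
$\wt E_6$, $\wt E_7$ or $\wt E_8$ and a smooth rational bisection.
The equations come from Riemann--Roch and from the terms of degree at
most three at one rational double point. We also decide when two
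equations of $\ZZ/2$ type give the same surface. This confirms the
original uniqueness statement for $\wt E_7$ and $\wt E_8$ and corrects
it for $\wt E_6$.
\end{abstract}

\section{Introduction and statement of results}

Let $k$ be an algebraically closed field of characteristic two. An
\emph{Enriques surface} over $k$ is a smooth projective surface $X$ with
$\chi(\cO_X)=1$ and $2K_X\sim0$. It has type $\ZZ/2$ if $K_X\not\sim0$.
Otherwise $h^1(\cO_X)=1$, and the type is $\aaa$ or $\pmb\mu_2$
according as Frobenius is zero or not on $H^1(\cO_X)$.

An \emph{$(\wt E_n+R)$-configuration}, $n=6,7,8$, consists of a divisor
$F$ of Kodaira type $\wt E_n$ such that $2F$ is a fiber of a genus-one
fibration $X\to\PP^1$, and a smooth rational curve $R$ with $R\cdot F=1$.
Salomonsson~\cite{S} found equations for the surfaces that carry one.
Give $x,y$ bidegree $(0,1)$ and give $s,t,z$ the bidegrees
$(1,0),(1,2),(2,5)$. Each of the following equations defines a double
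cover $X'$ of the ruled surface $\mathbf F_2$:
\begin{gather}
\begin{split}
z^2&+z(bx^3y^2s^2+v^2x^2yst)+(x^4+y^4)x^3y^3s^4\\
&+(v^3xy+ax^2)x^3y^3s^3t+v^2x^3y^3s^2t^2+xyt^4=0,
\end{split}\label{Z}\\
\begin{split}
z^2&+z(wy+bx)x^4s^2+x^3y^7s^4\\
&+(wy^3+ax^3)x^5s^3t+wx^4st^3+xyt^4=0.
\end{split}\label{A}
\end{gather}
The triple $(v,b,a)$ or $(w,b,a)$ is a nonzero element of $k^3$. Put
$n=6,7,8$ according as its first nonzero entry is the first, second or
third. This gives the six families of~\cite{S}, where $(b,a)$ is called
$(b_{32},a_{53})$ in~\eqref{Z} and $(b_{50},a_{80})$ in~\eqref{A}.

\begin{The}\label{T1}
The smooth minimal model of $X'$ is an Enriques surface with an
$(\wt E_n+R)$-configuration, in which $F$ lies over $x=0$ and $R$ is the
curve $s=0$. Its type is $\ZZ/2$ for~\eqref{Z} and $\aaa$ for~\eqref{A}.
\end{The}

\begin{The}\label{T2}
$i)$ Every Enriques surface with an $(\wt E_n+R)$-configuration arises
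in this way.

$ii)$ Two triples $(v,b,a)$ and $(v',b',a')$ give isomorphic surfaces of
type $\ZZ/2$ if and only if
\[
v'=v,\qquad b'=b+v^2\gamma,\qquad a'=a+v^2\alpha
\]
for some $\alpha,\gamma\in k$ with $\gamma^4+v^2\gamma^2+v^3\gamma=0$ and
$\alpha^2+b'\alpha=a\gamma$. In particular, the equation is unique for
$n=7,8$.

$iii)$ In the $\aaa$ case the first nonzero entry of $(w,b,a)$ can be
taken to be~$1$.
\end{The}

In~\cite{S} uniqueness is asserted for $n=6$ as well, and this is false.
For example, $z\mapsto z+x^3y^2s^2$ carries the triple $(1,1,0)$ to
$(1,1,1)$. By $ii)$, every such surface has between four and eight
equations of the form~\eqref{Z}.

As in~\cite{S}, the equations settle the existence of some of the
extra-special surfaces of~\cite{CD}. An \emph{$\wt E_8$-special} surface
is one with an $(\wt E_8+R)$-configuration. Write $\wt A_1$ for two
smooth rational curves meeting transversally at two points, and
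$\wt A_1^*$ for two meeting at one point with multiplicity two. A surface
with an $(\wt E_7+R)$-configuration and such a pair disjoint from $F$ is
called \emph{$(\wt A_1+\wt E_7)$-special}, respectively
\emph{$(\wt A_1^*+\wt E_7)$-special}. It is of type 1 or 2 according to
the intersection number of the pair with $R$.

\begin{The}\label{T3}
$i)$ There are $\wt E_8$-special surfaces of types $\ZZ/2$ and $\aaa$.

$ii)$ A surface with an $(\wt E_7+R)$-configuration is always
$(\wt A_1^*+\wt E_7)$-special and never $(\wt A_1+\wt E_7)$-special. It is
of type 1 if it is given by~\eqref{Z} with $a=0$, and of type 2 otherwise.
\end{The}

Ekedahl and Shepherd-Barron~\cite{ESB} show that the surfaces in
theorem~\ref{T1} are exactly their exceptional Enriques surfaces. The
proof in~\cite{S} follows the non-rational singularities of $X'$ through
successive blowings up and normalisations while keeping track of the
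arithmetic genus. It omits the details of the $\aaa$ classification. For
$n=7,8$ there are other constructions in~\cite{KKM}, and these two cases
also fall under the normal forms for quasi-elliptic Enriques surfaces of
Katsura and Sch\"utt~\cite{KS}. Their proof goes through the relative
Jacobian, its discriminant and a resolution algorithm.

Here no resolution process has to be followed. We contract the components
of $F$ that miss $R$. Then $F$ becomes a plane cubic through a point of
type $E_n$, and the Weierstrass coordinates of the cubic, together with
its local equation, are coordinates at that point. In one direction, a
single substitution displays the $E_n$ point. In the other, Riemann--Roch
gives an equation with seventeen coefficients, and it suffices to use
that its quadratic part is a square and its cubic part a cube. The three
values of $n$ are treated together.

Several ingredients are borrowed. The use of Lipman's criteria and the
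substitution $x=ut^2$, $z=\zeta t^3$, which combines two blowings up, go
back to~\cite{S}; see~\cite{RUZ} for the corresponding geometry over
$\mathbf C$. Counting sections of $iR+jF$ is the starting point
of~\cite[\S3]{KS}. The finiteness argument in section~\ref{alpha} is a
variant of~\cite[Lemma~5]{S} and~\cite[\S5]{KS}. Lemma~\ref{root} reflects
the relation between the canonical cover and the Frobenius of the base
found in~\cite{ESB}, and recovering $F$ from the zeros of a one-form is
also their idea.

\section{Proof of theorem~\ref{T1}}\label{S2}

Besides the basic theory of genus-one fibrations (unique relatively
minimal models, Zariski's lemma, Kodaira's list) we use three standard
facts.

\begin{itemize}
\item[(a)] A smooth projective surface with numerically trivial canonical
class and $b_2>6$ is a K3 or an Enriques surface~\cite{BM}.

\item[(b)] A genus-one fibration on an Enriques surface has two double
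fibers if the type is $\ZZ/2$ and one otherwise. For type $\pmb\mu_2$ the
half-fiber is smooth or multiplicative~\cite[Theorem~4.10.3]{CDL}.

\item[(c)] Let $G\in k[[t,\xi,\eta]]$ define an isolated double point. If
the quadratic part of $G$ is not a square, the point has type $A_m$. If
the point has type $E_n$, the quadratic part is a square $\ell^2$ and the
cubic part is a cube modulo~$\ell$. Conversely, the type is $E_6$, $E_7$,
$E_8$ if, for the respective weights $(3,4,6)$, $(4,6,9)$, $(6,10,15)$,
the part of lowest weight is
\[
\eta^2+\xi^3+ct^2\eta+c't^4,\qquad \eta^2+\xi^3+ct^3\xi,\qquad
\eta^2+\xi^3+ct^5
\]
with $c\ne0$. See~\cite[\S24]{Lip} and~\cite{Art}.
\end{itemize}

The next lemma lets us identify a double fiber from one affine chart.

\begin{Lem}\label{chart}
Let $X\to\PP^1$ be a relatively minimal genus-one fibration on a smooth
projective surface. Let $U\to\PP^1$ be a normal affine surface, birational
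to $X$ over $\PP^1$, with at most rational double points. Suppose that a
fiber of $U$ is $2C$, where $C$ is an integral Cartier divisor that is
singular or non-rational. Then, near this fiber, the minimal resolution of
$U$ is an open subset of $X$ that meets every component of the fiber
of~$X$.
\end{Lem}

\begin{proof}
Complete $U$ to a projective surface $V$ over $\PP^1$ that is smooth
outside $U$. Contract $(-1)$-curves in the given fiber that miss $U$ until
none is left. The closure $\ol C$ has $p_a(\ol C)\ge1$ and
$\ol C{}^2\le0$, so $K_V\cdot\ol C\ge0$. Any other component has negative
square and is not a $(-1)$-curve, so $K_V$ has non-negative degree on it
too. Since $K_V$ has degree zero on the fiber, $K_V\cdot\ol C=0$. By
adjunction $\ol C{}^2=0$, so there is no other component. The minimal
resolution of $V$ is crepant, hence relatively minimal near this fiber,
and therefore agrees there with~$X$.
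\end{proof}

From now on $x,t,z$ are the affine coordinates on the chart $y=s=1$, and
\[
y=1/x,\qquad T=t/x^2,\qquad Z=z/x^5
\]
are those on the chart $x=s=1$. Equation~\eqref{Z} on the first chart and
equation~\eqref{A} on the second are given by
\begin{align*}
G_{v,b,a}&=z^2+z(bx^3+v^2x^2t)+x^3+x^7+(v^3x^4+ax^5)t+v^2x^3t^2+xt^4,\\
H_{w,b,a}&=Z^2+(wy+b)Z+y\,\Xi^2+wT\,\Xi+aT,\qquad \Xi=T^2+y^3 .
\end{align*}
The equations have bidegree $(4,10)$ and the bidegrees of the variables
add up to $(4,9)$. By adjunction, the residue $\omega$ of $dx\,dt\,dz$
divided by the equation has as its divisor on $X'$ the fiber $y=0$.

\medskip\noindent\emph{The simple fibers.}
Let $X^\circ\subset X'$ be the part $xy\ne0$ for~\eqref{Z}, and the part
$x\ne0$ for~\eqref{A}. The Cartier divisor $R=\{s=0\}$ is the smooth conic
$z^2=xy$, so $X^\circ$ is smooth along $R$. Off $R$, the singular points of
the fibers are cut out on $X^\circ$ by
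\[
bx+v^2t=v^2z+v^3x^2+ax^3=0,\qquad\text{respectively}\qquad
wy+b=w\,\Xi+a=0 .
\]
There are none if $n\ge7$, and finitely many if $n=6$. (In the first case,
eliminating $t$ and $z$ turns $G_{v,b,a}$ into $x^3$ plus higher powers
of~$x$.) For $n=6$ the coefficient of $z$, respectively $Z$, has nonzero
differential at these points. So at a singular point of the surface the
quadratic part has a mixed term, and the type is $A_m$.

Thus the generic fiber is a regular curve of genus one. Let $X\to\PP^1$ be
its relatively minimal model. It contains the minimal resolution of
$X^\circ$, on whose fibers the canonical class is trivial.

\medskip\noindent\emph{The double fibers of~\eqref{Z}.}
Put $x=ut^2$, $z=\zeta t^3$ with $u\ne0$, and divide by $t^6$:
\[
\zeta^2+u+u^3+v^2t^2(u^2\zeta+u^3+vu^4t)+bu^3t^3\zeta+au^5t^5+u^7t^8=0 .
\]
This surface $U$ is an open part of $X^\circ$ together with the cuspidal
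curve $C=\{t=0\}$. With $u=1+\xi$ and $\zeta=\eta+\xi+vt$ the equation
becomes
\begin{equation}\label{locZ}
\begin{split}
\eta^2+\xi^3&+v^2t^2(u^2\eta+\xi^2+vu^2t\xi^2)\\
&+bu^3t^3(\eta+\xi+vt)+au^5t^5+u^7t^8=0 .
\end{split}
\end{equation}
By (c), $U$ has a point of type $E_n$ at the cusp. It is smooth along the
rest of $C$. As $dx\,dt\,dz=t^5\,du\,dt\,d\zeta$, the divisor of $\omega$
on $U$ is $-C$.

Likewise $y=uT^2$, $Z=\zeta T^3$, $u\neq0$, gives
\begin{equation}\label{inf}
\begin{split}
\zeta^2+v^2u\zeta+u+u^3&+T(bu^2\zeta+au^3)\\
&+v^2u^3T^2+v^3u^4T^3+u^7T^8=0 ,
\end{split}
\end{equation}
and here $\omega$ is $y/T=uT$ times a generator of the canonical sheaf. If
$v\ne0$, the curve $T=0$ is smooth of genus one. If $v=0$, it has a cusp
at $u=1$, $\zeta=0$. The surface is smooth there if $a\ne0$. If $a=0$, the
term $bT\zeta$ shows that it has an $A_m$ point there.

By lemma~\ref{chart}, $X$ has double fibers $2F$ and $2F_\infty$ over
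$x=0$ and $y=0$, and $\dv\omega=F_\infty-F$.

\medskip\noindent\emph{The double fiber of~\eqref{A}.}
On the first chart the equation is
\[
z^2+zx^4(w+bx)+x(t^2+x)^2+wx^4t(t^2+x)+ax^8t=0 .
\]
Put $t^2+x=x^2\xi$ and $z=x^2(t\xi+x\eta)$, and divide by $x^6$. We get
the surface $U$ with equations
\[
t^2=x+x^2\xi,\qquad \eta^2+\xi^3+wx\eta+bx(t\xi+x\eta)+ax^2t=0 .
\]
The first equation defines a smooth threefold with \'etale coordinates
$t,\xi,\eta$. On it $dx=x^2d\xi$, and $x=t^2+t^4\xi+\cdots$ at the origin.
The fiber of $U$ over $x=0$ is twice the cuspidal curve $\eta^2=\xi^3$,
and by (c) the origin has type $E_n$. As
$dx\,dt\,dz=x^5\,d\xi\,dt\,d\eta$, the form $x\omega$ generates the
canonical sheaf of $U$. By lemma~\ref{chart}, $X$ has a double fiber $2F$
over $x=0$, and $\dv(x\omega)=0$.

\medskip\noindent\emph{Conclusion.}
In both cases $F$ consists of an $E_n$ configuration and one more curve,
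so it has type $\wt E_n$. The rational curve $R$ has degree two over
$\PP^1$. It therefore has intersection number one with each half-fiber,
and so is smooth on $X$. We have $2K_X\sim0$ and $b_2\ge n+2>6$. Moreover
$h^0(F)=1$, since $F$ is half a fiber, whereas on a K3 surface
Riemann--Roch would give $h^0(F)\ge2$. So $X$ is an Enriques surface
by~(a), and (b) gives its type. \qed

\section{Proof of theorem~\ref{T2}}

Let $X$ have an $(\wt E_n+R)$-configuration. By (b) its type is $\ZZ/2$ or
$\aaa$. Regard $L(D)=H^0(X,\cO(D))$ as a space of rational functions, and
let $x$ be a coordinate on the base that vanishes on $F$. We begin with
four remarks.

\begin{itemize}
\item[(d)] A divisor $D\equiv iR+jF$ with $j\ge2i>0$ is nef and big. On an
Enriques surface such a divisor has no higher
cohomology~\cite[\S2.1]{CDL}. Hence
\[
H^1(X,\cO(D))=0,\qquad \dim L(D)=1+i(j-i).
\]

\item[(e)] If $j=2i$, then $D\cdot R=0$. So a member of $|D|$ that does
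not contain $R$ is disjoint from $R$.

\item[(f)] If $R$ is the horizontal polar divisor of a function $t$, then
$[k(X):k(x,t)]=2$. An element of $k(x,t)$ without a pole along $R$
restricts on $R$ to an element of $k(x)$, namely its value at $t=\infty$.

\item[(g)] Contract the components of the half-fibers that miss $R$. This
produces rational double points, and a divisor orthogonal to the
contracted curves descends to a Cartier divisor~\cite{Lip}. Each
half-fiber becomes an integral Cartier divisor of arithmetic genus one.
The image $\ol F$ of $F$ meets $R$ transversally at a smooth point $O$,
and is singular at a point $P$ where the surface has type $E_n$.

Two functions on $\ol F$ whose only poles have orders two and three at one
smooth point are Weierstrass coordinates. Subtract their values at $P$,
lift them to the surface, and add a local equation of $\ol F$. The three
functions generate the maximal ideal at $P$. As $P$ is a double point, any
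power series relation among them has order at least two, and a relation of
order two is an equation of the singularity. So (c) applies to it.
\end{itemize}
We write $\mm$ for the ideal generated by these three local coordinates.

\subsection{The $\ZZ/2$ case}\label{classical}

Put the second double fiber $2F_\infty$ at $x=\infty$. By (d) we can choose
$t$ and $z$ with
\begin{equation}\label{spaces}
\begin{split}
L(R-F+3F_\infty)&=\langle x,t\rangle,\\
L(2R-3F+7F_\infty)&=\langle x^2,x^3,xt,x^2t,z\rangle .
\end{split}
\end{equation}
The first space meets $k(x)$ in $kx$, so $t$ has a pole along $R$. The
function $z$ has a double pole there, because $L(R-3F+7F_\infty)$ has
dimension four. By (e) the corresponding effective divisors $D_t$ and
$D_z$ miss $R$. Hence $z/t^2$ restricts on $R$ to a function with divisor
$(F-F_\infty)|_R$. That function has degree one, so it is not in $k(x)$.
By (f), $z\notin k(x,t)$ and $k(X)=k(x,t,z)$.

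The seventeen monomials on the right of the next formula are therefore
linearly independent. They lie in $L(4R-6F+14F_\infty)$, which has
dimension 17 and contains $z^2$. So
\begin{equation}\label{gen}
\begin{split}
z^2={}&z(b_2x^2+b_3x^3+c_1xt+c_2x^2t)\\
&+\sum_{i=3}^7p_ix^i+t\sum_{i=3}^5q_ix^i+t^2\sum_{i=2}^4r_ix^i
+d_2x^2t^3+d_1xt^4 .
\end{split}
\end{equation}

The divisor $D_t$ has degree one on $\ol F$, so it cuts out a smooth point
$Q\ne O$. Thus $t$ is a local equation of $\ol F$ at $P$. On $\ol F$ the
function $u=x/t^2$ has divisor $2O-2Q$, while $\zeta=z/t^3$ lies in
$L(3Q)$ and has a simple zero at $O$. The latter is then not a combination
of $1$ and $u$, so $u,\zeta$ are Weierstrass coordinates.

Divide~\eqref{gen} by $t^6$ and restrict to $\ol F$. The pole of order six
at $Q$ gives $p_3\ne0$. The same argument at $F_\infty$, with $y,T,Z$, gives
$p_7\ne0$, and the pole along $R$ gives $d_1\ne0$. Rescale $x,t,z$ so that
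$p_3=p_7=d_1=1$, and add a multiple of $xt$ to $z$ so that $\zeta(P)=0$.
Modulo $\mm^4$ the equation at $P$ is now
\[
\begin{split}
\zeta^2+c_1u\zeta+u+r_2u^2+u^3&+t(b_2u^2\zeta+d_2u^2+q_3u^3)\\
&+t^2(c_2u^2\zeta+r_3u^3+p_4u^4)+q_4u^4t^3 .
\end{split}
\]
It has no constant or linear term, so $u(P)=1$, $c_1=r_2=0$ and $d_2=q_3$.
Its quadratic part is a square, so $b_2=q_3=0$. Adding $\sqrt{p_4}\,x^2$ to
$z$ makes $p_4=0$. With $u=1+\xi$ and $r_3=v^2$, what remains modulo
$\mm^4$ is
\[
(\zeta+\xi+vt)^2+\xi^3+t^2(c_2\zeta+v^2\xi+q_4t).
\]
By (c), the form $\xi^3+(c_2+v^2)\xi t^2+(c_2v+q_4)t^3$ is a cube. Having
no term $\xi^2t$, it equals $\xi^3$. Hence $c_2=v^2$ and $q_4=v^3$,
and~\eqref{gen} reads
\[
G_{v,b,a}+r_4x^4t^2+p_5x^5+p_6x^6=0,\qquad b=b_3,\quad a=q_5 .
\]
Now put $b'=b+v^2\gamma$ and $a'=a+v^2\alpha+b'\beta$. Then
\begin{equation}\label{move}
\begin{split}
G_{v,b,a}(x,\,t+\gamma x,\,&z+\alpha x^3+\beta x^2t)
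=G_{v,b',a'}+(\beta^2+v^2\beta)x^4t^2\\
&+(\gamma^4+v^2\gamma^2+v^3\gamma)x^5+(\alpha^2+b'\alpha+a\gamma)x^6 .
\end{split}
\end{equation}
Choosing $\beta$, $\gamma$ and then $\alpha$, we remove the three extra
terms and obtain~\eqref{Z}.

The triple is nonzero. Otherwise $z^2=x(t^2+x+x^3)^2$, whereas $k(x)$ is
algebraically closed in $k(X)$. By theorem~\ref{T1}, the position of its
first nonzero entry agrees with the type of $F$. This proves $i)$ in the
$\ZZ/2$ case.

\subsection{The $\aaa$ case}\label{alpha}

Let $\Phi$ be the fiber $x=\infty$. The space $L_i=L(iR+i\Phi)$ has
dimension $i^2+1$. The type of the surface enters through the following
lemma, which says that $x$ has an approximate square root along $F$.

\begin{Lem}\label{root}
The coordinate $x$ can be chosen so that for every $f\in L_i$, $i\ge1$,
there is a $g\in L(iR+(i+1)\Phi-F)$ with $g^2+xf^2\in x^2L_{2i}$.
\end{Lem}

\begin{proof}
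Since $K_X\sim0$, the normal bundle of $\ol F$ is its dualising sheaf,
which is trivial. So $\cO(F)$ has local generators $h_\mu$ with regular
differences $h_\mu-h_\nu$. Frobenius kills the class of this cocycle, so
there is a rational function $y$ such that each $y-h_\mu^2$ is regular.
Its polar divisor is $2F$, and we take $x=1/y$. Near $F$ the local
equations $e_\mu=1/h_\mu$ satisfy
\[
e_\mu\equiv e_\nu \pmod x,\qquad e_\mu^2\equiv x\pmod{x^2}.
\]
Put $D=iR+(i+1)\Phi$. The $e_\mu f$ define a section of
$\cO(D-F)/\cO(D-2F)$, which by (d) lifts to some $g\in L(D-F)$. Squaring
shows that $(g^2+xf^2)/x^2$ has no pole along $F$. Its poles along $R$ and
$\Phi$ have order at most $2i$.
\end{proof}

Apply the lemma to $1\in L_1$, and then to the resulting $\xi\in L_2$. We
get functions $t$ and $\sigma$ with
\[
t^2=x+x^2\xi,\qquad \sigma^2=x\xi^2+x^2W,\qquad W\in L_4 .
\]
Before choosing $\sigma$, add a multiple of $x$ to $t$ so that $\xi(P)=0$.
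The function $\eta=(\sigma+t\xi)/x$ satisfies
\begin{equation}\label{W}
\eta^2=\xi^3+W ,
\end{equation}
so $\eta\in L_3$. As $t^2/x$ is a unit at $P$, the function $t$ is a local
equation of $\ol F$ there. It is therefore not in $k(x)$, and it has a pole
along $R$. Then $\xi$ and $\eta$ have poles of exact orders two and three
along $R$, and by (e) they restrict to Weierstrass coordinates on $\ol F$.
Also by (e), $W/\xi^2$ is regular along $R$, hence equal on $R$ to a
constant $c$. So $(\sigma/\xi)^2$ restricts to $x+cx^2$, which is not a
square in $k(x)$. By (f), $\eta\notin k(x,t)$ and $k(X)=k(x,t,\eta)$.

It follows that $1,t,\xi,t\xi,\xi^2,\eta,t\eta$ are independent over
$k(x)$. The following seventeen elements of $L_4$ are therefore a basis:
\begin{gather*}
1,\quad t,\quad \xi,\quad \eta,\quad x,\quad t\xi,\quad \xi^2,\quad
t\eta+x\xi^2=\xi+t\sigma/x;\\
xt,\quad x\xi;\\
x\eta,\quad x\sigma,\quad x^2t,\quad x^2\xi,\quad x^2,\quad x^3,\quad x^4 .
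\end{gather*}
At $P$ we have $x\equiv t^2$ modulo $\mm^5$. Modulo $\mm^4$, the first row
thus consists of the monomials of degree at most two in $t,\xi,\eta$ other
than $\eta^2$ and $\xi\eta$. The second row becomes $t^3,t^2\xi$, and the
third becomes $t^2\eta,0,\dots,0$.

We may add any $f\in L_2$ to $\eta$, by adding $xf$ to $\sigma$ and $f^2$
to $W$. Adding a constant makes $\eta(P)=0$. Then~\eqref{W}, with $W$
expanded in the basis, is an equation of the singularity. By (c) its
quadratic part is $(\eta+\lambda t+\mu\xi)^2$ for some $\lambda,\mu$, and
after a second change of $\eta$ it is $\eta^2$. So $W$ involves nothing
from the first row. The cubic part modulo $\eta$ is a cube without a term
$\xi^2t$, so $W$ involves nothing from the second row either. Hence
\[
W=wx\eta+bx\sigma+ax^2t+px^2\xi+q_2x^2+q_1x^3+q_0x^4 .
\]
Put $y=1/x$, $T=t/x^2$, $Z=\sigma/x^3$, so that $\Xi=T^2+y^3=\xi/x^2$.
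Dividing $\sigma^2=x\xi^2+x^2W$ by $x^6$ gives
\begin{equation}\label{almost}
H_{w,b,a}+p\,\Xi+q_2y^2+q_1y+q_0=0 .
\end{equation}

To remove the last four terms, substitute
\[
y\mapsto y+\delta^2,\qquad T\mapsto T+\delta y+\gamma,\qquad
Z\mapsto Z+\delta\,\Xi+\delta^4T+\alpha y+\beta ,
\]
where $\gamma=\delta^3+\kappa$. Then $\Xi\mapsto\Xi+\delta^4y+\kappa^2$.
Equation~\eqref{almost} keeps its form and its $w$, with
$b'=b+w\delta^2$, $a'=a+b'\delta^4+w\kappa^2$ and
\begin{align*}
p'&=[\delta^8]+b\delta+w\kappa+p,\\
q_2'&=[\alpha^2+\delta^{10}]+w(\alpha+\delta^5)+q_2,\\
q_1'&=[\kappa^4]+w\beta+b'\alpha+w\delta\kappa^2+(w\gamma+p)\delta^4
+a\delta+q_1,\\
q_0'&=[\beta^2+\delta^2\kappa^4]+b'\beta+(w\gamma+p)\kappa^2+a\gamma
+q_2\delta^4+q_1\delta^2+q_0 .
\end{align*}
Give $\delta,\kappa,\alpha,\beta$ the weights $1,3,5,7$. The brackets are
the parts of highest weight, and their only common zero is the origin. So
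$(p',q_2',q_1',q_0')$ is a finite map $\mathbf A^4\to\mathbf A^4$, and
hence it takes the value zero. This gives~\eqref{A}.

The triple $(w,b,a)$ is nonzero, since $y$ is not a square in $k(X)$. As
before, theorem~\ref{T1} matches it with the type of $F$. This completes
the proof of $i)$.

For $iii)$, the substitution
$(x,t,z)\mapsto(\lambda^2x,\lambda t,\lambda^3z)$ replaces $(w,b,a)$ by
$(\lambda^5w,\lambda^7b,\lambda^{11}a)$.

\subsection{Uniqueness in the $\ZZ/2$ case}

The conditions in $ii)$ are sufficient, by~\eqref{move} with $\beta=0$.

Conversely, suppose first that two equations~\eqref{Z} describe $X$ with
the same $F$ and $R$. The charts of section~\ref{S2} show that both sets of
coordinates satisfy~\eqref{spaces}. So they differ by a substitution
\[
t\mapsto t+\gamma x,\qquad
z\mapsto z+\alpha_0x^2+\beta_0xt+\alpha x^3+\beta x^2t
\]
and a rescaling of $x,t,z$ by $\lambda,\mu,\nu$. The substitution does not
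affect the coefficients of $z^2$, $xt^4$, $x^3$, $x^7$. Therefore
$\nu^2=\lambda\mu^4=\lambda^3=\lambda^7$, which in characteristic two
forces $\lambda=\mu=\nu=1$. The coefficients of $x^4$ and $x^2t^2$ give
$\alpha_0=\beta_0=0$. Now~\eqref{move} shows that $\beta$ is $0$ or $v^2$
and yields the conditions in $ii)$. In the second case one replaces
$\alpha$ by $\alpha+b'$.

This settles the question for surfaces with a chosen configuration. The
following lemma removes the choice and finishes the proof. Recall that
$\mathrm{Num}(X)$ is even and unimodular of signature $(1,9)$~\cite{CD}.
Thus $\Lambda=F^\perp/\ZZ F$, with the norm $q(D)=-D^2$, is the lattice
$E_8$. In particular, if the fiber over $c$ has $m_c$ components, then
\begin{equation}\label{rank}
\textstyle\sum_c(m_c-1)\le8 .
\end{equation}

\begin{Lem}
Let $(F,R)$ and $(F',R')$ be configurations of types $\wt E_n+R$ and
$\wt E_{n'}+R$ on a surface $X$ of type $\ZZ/2$. Then $F'=F$, and an
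automorphism of $X$ over $\PP^1$ takes $R'$ to $R$.
\end{Lem}

\begin{proof}
Write both configurations in the form~\eqref{Z}, with base coordinates $x$
and $x'$. Each of $\dv x$ and $\dv x'$ is twice a canonical divisor. So
$x/x'$ is a square, and $dx/x=dx'/x'$. Let $B$ be the union of the curves
along which this form vanishes.

We claim that $B$ contains $F$, and hence also $F'$. Write~\eqref{locZ} as
$\eta^2+\xi^3=t^2M$, with $M\in(\eta)+\mm^2$. We have $dx/x=d\xi/u$ and
$\xi^2d\xi=t^2dM$, so the form vanishes along $C$. Along an exceptional
curve, $t,\xi,\eta$ have positive order. The equation gives
$\ord\eta\ge2$, then $\ord M\ge2$, then $\ord\xi\ge2$. So $d\xi$ vanishes
there too.

The horizontal curves in $B$ are the non-smooth points of the generic
fiber. By section~\ref{S2} only $R$ can be one. The only term
of~\eqref{Z} linear in $s$ is $v^2x^2ystz$, so $R\subset B$ exactly when
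$n\ge7$.

Assume $n\ge n'$ and $F'\ne F$. By~\eqref{rank}, $F'$ is not vertical. So
it contains $R$, its other components are vertical, and $n\ge7$.
By~\eqref{rank} again, there is at most one reducible fiber besides $2F$,
and it has two components. They meet doubly, so at most one lies in $F'$.
The branch vertex of $F'$ is therefore that of $F$. Its distance from $R$
is four if $n=7$ and six if $n=8$, which exceeds the length of every arm of
$\wt E_{n'}$. This contradiction shows that $F'=F$. If $n\ge7$, then $R'=R$
is the horizontal part of $B$.

Let $n=6$, so that the fibration is elliptic. The fiber components span a
sublattice $N=E_6\oplus N_1$ of $\Lambda$, where $N_1\subset E_6^\perp=A_2$
is $0$, $A_1$ or $A_2$. An element $m\in\Lambda$ gives a class of degree
zero on the generic fiber, and translation by it extends to an automorphism
of $X$. Applied to $R'$, it changes $D=R'-R$ by $2m$ modulo $N$.

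Write $D=D_0+D_1+D_2$ according to
$\Lambda_{\mathbf Q}=(E_6\oplus N_1\oplus N^\perp)_{\mathbf Q}$. Then
$q(D_0)$ is $0$ or $4/3$, according as $R$ and $R'$ meet the same simple
component of $F$ or not. Also $|D\cdot\Theta|\le2$ for each fiber component
$\Theta$, and $\Lambda$ projects onto the dual lattice $(N^\perp)^*$.
\begin{itemize}
\item If $N_1=0$, every class in $A_2^*/2A_2^*$ has a representative of
norm at most $2/3$. We can arrange $q(D)\le 4/3+2/3$.
\item If $N_1=A_1$, then $q(D_1)\le2$ and $(N^\perp)^*$ has a generator of
norm $1/6$. We can arrange $q(D)\le4/3+2+1/6$.
\item If $N_1=A_2$, then $\Lambda/N$ has order three and we can arrange
$D\in N$. Then $q(D_0)$ is an integer, hence zero. The three components
$\Theta_i$ of the second reducible fiber satisfy $\sum D\cdot\Theta_i=0$,
so $q(D)=\frac13\sum(D\cdot\Theta_i)^2\le8/3$.
\end{itemize}
In each case $4+2R\cdot R'=q(D)<4$ after the translation, so $R'=R$.
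\end{proof}

\section{Proof of theorem~\ref{T3}}

Part $i)$ is theorem~\ref{T1} with $n=8$.

Let $n=7$. A pair $\wt A_1$ or $\wt A_1^*$ disjoint from $F$ supports a
fiber, and by~\eqref{rank} there is at most one reducible fiber other than
$2F$. It is enough to find it.

The surface $X^\circ$ is smooth, and its fibers have the form
\[
Z^2+BZ=AT^4+CT+D,\qquad B\ne0,
\]
with $(A,B,C)=(y,by^2,ay^3)$ for~\eqref{Z} and $(y,b,a)$ for~\eqref{A}.
Such a curve is reducible exactly when it contains a curve
$Z=h=h_2T^2+h_1T+h_0$. The conditions $Bh_1=C$, $Bh_2=h_1^2$, $h_2^2=A$ are
solvable exactly when $C^4=AB^6$, and $h_0$ can always be found. In both
cases this means $y=a^4/b^6$. In homogeneous form the components are $z=h$
and $z=h+Bs^2$, which meet only at $s=0$, with multiplicity two. This is a
simple fiber $\wt A_1^*$, so the surface is of type~2.

That fiber lies in $X^\circ$ except for~\eqref{Z} with $a=0$. In this case
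the surface~\eqref{inf} has an $A_m$ point at the cusp of $T=0$, and $m=1$
by~\eqref{rank}. A cusp has one branch, so the two components of
$F_\infty$ meet at one point. They form a half-fiber $\wt A_1^*$, and the
surface is of type~1. \qed

\end{document}
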